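\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Sketching Valuation Functions with Two Simple Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An \emph{$\alpha$-sketch} of a valuation $v$ on $n$ items is a function $\tilde v$ that has a description of $poly(n)$ bits and satisfies $v(S)/\alpha\leq \tilde v(S)\leq v(S)$ for all bundles $S$. Cohavi and Dobzinski proved that an $\tilde O(\sqrt n)$-sketch can be found with $O(n^{3/2}\log^3 n)$ value queries when $v$ is submodular, and with $O(n)$ value and demand queries when $v$ is subadditive.

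We give a short, self-contained proof of their theorem. The sketch is read off from item prices, which come from a greedy auction in the submodular case and from a descending auction in the subadditive case. The proof also removes all logarithmic factors: both sketches have ratio $3\lceil\sqrt n\,\rceil$, and they take $O(n^{3/2})$ and at most $2n$ queries, respectively.
\end{abstract}

\section{Introduction}

A valuation on a set $N$ of $n$ items assigns a value to each of $2^n$ bundles, far too many to store or communicate. The sketching problem asks for a description of polynomial size from which the value of every bundle can be recovered approximately, and for a way to find this description with few queries to the valuation.

Goemans et al.\ \cite{GHIM09} introduced the problem. By approximating a polymatroid with an ellipsoid, they found $O(\sqrt n\log n)$-sketches of submodular valuations with polynomially many value queries. Balcan et al.\ \cite{BCIW12} and Badanidiyuru et al.\ \cite{BDFK12} extended the ellipsoidal method to subadditive valuations, for which $\tilde O(\sqrt n)$-sketches can be found with demand queries \cite{BDFK12}. The exponent $\frac12$ is optimal in both settings. Polynomially many value queries cannot achieve a ratio of $o(\sqrt{n/\log n})$ for submodular valuations \cite{SF11}, and subadditive valuations do not in general have $n^{1/2-\epsilon}$-sketches \cite{BDFK12}.

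The work closest to ours is that of Cohavi and Dobzinski \cite{CD17}, whose combinatorial proof is the simplest earlier one we know of. They obtain a ratio of $O(\sqrt n\log n)$ for submodular valuations with $O(n^{3/2}\log^3 n)$ value queries, and a ratio of $O(\sqrt n\log^3 n)$ for subadditive valuations with $O(n)$ value and demand queries. They first reduce to valuations whose singleton values lie in a polynomial range. They then bucket the weights of an approximate XOS clause, and build a family of disjoint bundles for each guess of the size and weight of the best bucket. The families are found by calling known algorithms for XOS clauses and for maximization under a cardinality constraint.

Our proof needs no range reduction, bucketing, guessing or optimization subroutine, and it invokes no outside result. It gives the following stronger form of their theorem.

\begin{theorem}\label{thm-main}
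Let $k=\lceil\sqrt n\,\rceil$. There are deterministic algorithms that find:
\begin{itemize}
\item a $3k$-sketch of any submodular valuation, with at most $n(k+1)$ value queries;
\item a $3k$-sketch of any subadditive valuation, with $n$ value queries and at most $n$ demand queries.
\end{itemize}
\end{theorem}

Whether $\tilde O(n)$ value queries suffice for submodular valuations was left open in \cite{CD17}. The appendix, which is not needed for Theorem \ref{thm-main}, shows that they do if randomization is allowed.

\subsection*{An Overview of the Construction}

Suppose for a moment that every single item has value $1$. We look for item prices $p$ under which no bundle costs more than $k$ times its value, and no bundle yields a profit of more than $k$. For nonempty $S$ these conditions give $v(S)\leq p(S)+k\leq 2k\cdot v(S)$, so such prices are already a sketch.

To get the first condition, we put all items of positive price into $k$ disjoint bundles, inside each of which no subset costs more than its value. For a submodular valuation, we sell the items one at a time to $k$ identical bidders, each item going to the bidder with the highest marginal value, at that value. Some bidder wins at most $k$ items. Every item is priced at least at this bidder's bid, so no profit can exceed the value of his bundle, which is at most $k$. For a subadditive valuation, we lower all prices from $1$ to $0$ in $k$ equal steps, but freeze the price of an item as soon as it is demanded. An item then adds to the maximum profit only in the step in which it is frozen, and adds at most $1/k$. So the maximum profit ends up at most $n/k\leq k$.

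For arbitrary singleton values, the profit bound is multiplied by the value of the best item on sale. We therefore sort the items by increasing value and price prefixes of this order. To evaluate $S$, we use a prefix that stops at or shortly before the best item of $S$.

Several ingredients are borrowed. Balancing the best singleton against about $\sqrt n$ disjoint bundles with additive lower bounds is the idea of \cite{CD17}. The first auction is the greedy welfare algorithm of \cite{FNW78,LLN06}. It is well known that marginal values \cite{LLN06} and the prices of a demanded bundle \cite{D07} give additive lower bounds. Following the maximum profit along a path of prices is a standard way to analyze dynamic auctions (see, e.g., \cite{A06}). Our contribution is to show that the prices of these two auctions yield sketches.

\section{Preliminaries}

Write $[t]=\{1,\ldots,t\}$ and $N=[n]$. As in \cite{CD17}, a \emph{valuation} is a function $v:2^N\rightarrow\mathbb R_+$ that is monotone and has $v(\emptyset)=0$. Let $v_j=v(\{j\})$ and $v(j\mid T)=v(T\cup\{j\})-v(T)$. Two classes of valuations concern us:
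\begin{itemize}
\item \textbf{Subadditive:} $v(S\cup T)\leq v(S)+v(T)$ for all bundles $S,T$.
\item \textbf{Submodular:} $v(j\mid T)\leq v(j\mid S)$ for all bundles $S\subseteq T$ and items $j$.
\end{itemize}
Submodular valuations are subadditive. Given item prices $p$, let $p(S)=\sum_{j\in S}p_j$, and call $v(S)-p(S)$ the \emph{profit} of $S$. A \emph{value query} returns the value of a given bundle. A \emph{demand query} returns a bundle of maximum profit at given prices, with ties broken arbitrarily. When $v$ is subadditive, we can exclude an item $j$ from a demand query by pricing it above $v_j$.

A function $\tilde v$ is an \emph{$\alpha$-sketch} of $v$ if it has a description of $poly(n)$ bits and $v(S)/\alpha\leq\tilde v(S)\leq v(S)$ for all $S$. We count an answer to a value query as $poly(n)$ bits.\footnote{High precision is not needed. All prices stored in our sketches satisfy $0\leq p_j\leq v_j$. For each nonzero $v_j$, round $p_j/v_j$ down to a multiple of $1/n$ and $v_j$ down to a power of two. This lowers the estimate of Lemma \ref{lemma-sketch} by a factor of at most $4$. Apart from $poly(n)$ bits, the sketch then stores only the orders of magnitude of the singleton values, which every sketch must encode.}

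Our algorithms begin by querying the $n$ singletons and renaming the items so that
\[
v_1\leq v_2\leq\cdots\leq v_n .
\]
Put $v_0=0$. By subadditivity, $v(S)\leq |S|\cdot v_t$ for every $S\subseteq[t]$.

\begin{definition}
Let $k$ be a positive integer. Nonnegative prices $p$ are \emph{$k$-good for $[t]$} if every $S\subseteq[t]$ satisfies
\begin{align}
p(S)&\leq k\cdot v(S), \label{eq-price}\\
v(S)-p(S)&\leq k\cdot v_t. \label{eq-profit}
\end{align}
\end{definition}

Both conditions are trivial for $t=0$. Good prices for every $k$th prefix determine a sketch:

\begin{lemma}\label{lemma-sketch}
Let $v$ be subadditive, and for each multiple $t$ of $k$ with $0\leq t\leq n$ let $p^t$ be $k$-good for $[t]$. Put $\tilde v(\emptyset)=0$, and for nonempty $S$ put
\[
\tilde v(S)=\frac{p^t(S\cap[t])+2k\cdot v_j}{3k},\qquad\text{where } j=\max S \text{ and } t=k\lfloor j/k\rfloor .
\]
Then $v(S)/(3k)\leq\tilde v(S)\leq v(S)$ for all $S$.
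\end{lemma}
\begin{proof}
Fewer than $k$ items of $S$ lie outside $[t]$, and each has value at most $v_j$. Since $v_t\leq v_j\leq v(S)$, applying subadditivity, \eqref{eq-profit} and \eqref{eq-price} in turn gives
\[
v(S)\leq v(S\cap[t])+k\cdot v_j\leq p^t(S\cap[t])+2k\cdot v_j\leq 3k\cdot v(S). \qedhere
\]
\end{proof}

We say that prices $p$ \emph{support} a bundle $T$ if $p(R)\leq v(R)$ for every $R\subseteq T$.

\begin{claim}\label{claim-support}
If $p$ supports each of the disjoint bundles $T_1,\ldots,T_k$ and is zero outside their union, then \eqref{eq-price} holds.
\end{claim}
\begin{proof}
By monotonicity, $p(S)=\sum_i p(S\cap T_i)\leq\sum_i v(S\cap T_i)\leq k\cdot v(S)$.
\end{proof}

\section{The Construction}

It remains to find good prices. Throughout this section $k=\lceil\sqrt n\,\rceil$, so $n/k\leq k$. The first auction below is for submodular valuations and prices all prefixes at once. The second is for subadditive valuations and prices a given prefix $[t]$.

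\subsubsection*{The Greedy Auction}

\begin{enumerate}
\item Start with $k$ empty bundles $T_1,\ldots,T_k$.
\item For $j=1,\ldots,n$: choose $i$ that maximizes $v(j\mid T_i)$, set $p_j=v(j\mid T_i)$, and add $j$ to $T_i$.
\end{enumerate}

\subsubsection*{The Descending Auction}

\begin{enumerate}
\item Start with every item of $[t]$ unfrozen and priced at $v_t$.
\item For $i=1,\ldots,k$:
\begin{enumerate}
\item Lower the price of every unfrozen item by $v_t/k$.
\item Use a demand query to find a bundle $D_i\subseteq[t]$ of maximum profit. (Frozen items remain on sale.) Let $T_i$ be the set of unfrozen items in $D_i$, and freeze them.
\end{enumerate}
\item Return the final prices $p$.
\end{enumerate}

\subsubsection*{Analysis}

\begin{lemma}\label{lemma-greedy}
If $v$ is submodular, the prices of the greedy auction are $k$-good for every prefix $[t]$.
\end{lemma}
\begin{proof}
Let $T_1,\ldots,T_k$ denote the final bundles. They partition $N$, and when item $j$ was sold the $i$th bundle was $T_i\cap[j-1]$. For $R\subseteq T_i$, submodularity gives
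\[
p(R)=\sum_{j\in R}v(j\mid T_i\cap[j-1])\leq\sum_{j\in R}v(j\mid R\cap[j-1])=v(R).
\]
Thus $p$ supports each $T_i$, and Claim \ref{claim-support} gives \eqref{eq-price}.

For \eqref{eq-profit}, choose $i$ so that $T=T_i\cap[t]$ has at most $t/k\leq k$ items. Every $j\leq t$ satisfies $v(j\mid T)\leq v(j\mid T_i\cap[j-1])\leq p_j$, by submodularity and the greedy choice. Hence for $S\subseteq[t]$,
\begin{equation}\label{eq-small}
v(S)\leq v(S\cup T)\leq v(T)+\sum_{j\in S}v(j\mid T)\leq |T|\cdot v_t+p(S).
\end{equation}
Since $|T|\leq k$, this proves \eqref{eq-profit}.
\end{proof}

\begin{lemma}\label{lemma-descending}
If $v$ is subadditive, the prices of the descending auction on $[t]$ are $k$-good for $[t]$.
\end{lemma}
\begin{proof}
Let $q^i$ be the prices after round $i$, so that $q^0$ is the initial vector and $q^k=p$. The bundles $T_i$ are disjoint. For $R\subseteq T_i$, the bundle $D_i$ is at least as profitable as $D_i\setminus R$ at prices $q^i$, and the prices in $R$ never change afterwards. So, by subadditivity,
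\[
p(R)=q^i(R)\leq v(D_i)-v(D_i\setminus R)\leq v(R).
\]
An item that is never frozen ends at price $0$, so Claim \ref{claim-support} gives \eqref{eq-price}.

For \eqref{eq-profit}, let $u_i$ be the maximum profit of a subset of $[t]$ at prices $q^i$. Then $u_0=0$, since $v(S)\leq|S|\cdot v_t$. The items of $D_i$ whose prices were lowered in round $i$ are exactly those of $T_i$, so
\[
u_i=v(D_i)-q^i(D_i)=v(D_i)-q^{i-1}(D_i)+|T_i|\cdot\frac{v_t}{k}\leq u_{i-1}+|T_i|\cdot\frac{v_t}{k}.
\]
Summing over the rounds gives $u_k\leq t\cdot v_t/k\leq k\cdot v_t$, which is \eqref{eq-profit}.
\end{proof}

\subsubsection*{Applications}

The two parts of Theorem \ref{thm-main} now follow by counting queries.

\begin{corollary}
A $3k$-sketch of a submodular valuation can be found with at most $n(k+1)$ value queries.
\end{corollary}
\begin{proof}
Run the greedy auction once and apply Lemmas \ref{lemma-greedy} and \ref{lemma-sketch}. After the $n$ singleton queries, each item $j$ costs the $k$ queries $v(T_i\cup\{j\})$, as the current values $v(T_i)$ are already known. The sketch stores the order of the items, the singleton values, and $n$ prices, each a difference of two queried values.
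\end{proof}

\begin{corollary}
A $3k$-sketch of a subadditive valuation can be found with $n$ value queries and at most $n$ demand queries.
\end{corollary}
\begin{proof}
Run the descending auction on $[t]$ for $t=k,2k,\ldots,k\lfloor n/k\rfloor$ and apply Lemmas \ref{lemma-descending} and \ref{lemma-sketch}. Each of the $\lfloor n/k\rfloor$ runs makes $k$ demand queries, and value queries are used only for the singletons. The sketch stores the order of the items, the singleton values, and at most $nk$ prices, each of the form $c\cdot v_t/k$ with $c\in\{0,\ldots,k\}$.
\end{proof}

In the special case $0<v_n\leq n^2v_1$, the algorithm of \cite{CD17} makes only $\tilde O(\sqrt n)$ demand queries. The descending auction achieves this too. Run it on the $O(\log n)$ distinct prefixes of the form $\{j: v_j\leq 2^iv_1\}$, $i\geq 0$. A bundle $S$ with largest item $j$ lies in one such prefix $[t]$ with $v_t\leq 2v_j$, and then $v(S)\leq p^t(S)+2k\cdot v_j\leq 3k\cdot v(S)$ as before.

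\appendix

\section{Fast Randomized Sketches for Submodular Valuations}

The greedy auction can be accelerated by offering each item to only a few random bidders, in the spirit of the stochastic greedy algorithm of \cite{MBKVK15}.

\begin{proposition}
For $n\geq2$, there is a randomized algorithm that makes $O(n\log n)$ value queries to a submodular valuation and, with probability at least $1-1/n$, returns an $O(\sqrt{n\log n})$-sketch of it.
\end{proposition}
\begin{proof}
Let $d=\lceil 5\log_2 n\rceil$, so that $(3/4)^d\leq n^{-2}$, and now let $k=\lceil\sqrt{2nd}\,\rceil$. Run the greedy auction with $k$ bundles, but for each item maximize only over $d$ indices drawn independently and uniformly from $[k]$. With the singletons, this takes at most $n(d+1)$ queries. By Lemma \ref{lemma-sketch}, it suffices to show that with probability at least $1-1/n$ the prices are $k$-good for all prefixes. The proof of \eqref{eq-price} in Lemma \ref{lemma-greedy} does not depend on how the winning bundle is chosen, so only \eqref{eq-profit} needs an argument.

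Say that $T_i$ \emph{covers} $j$ if $v(j\mid T_i\cap[j-1])\leq p_j$. Condition on the history before item $j$, and rank the bundles from $1$ to $k$ by nondecreasing marginal value of $j$. If some sampled bundle has rank at least $3k/4$, then at least $3k/4$ bundles cover $j$. The probability that no such bundle is sampled is at most $(3/4)^d\leq n^{-2}$. Hence with probability at least $1-1/n$ every item is covered by at least $3k/4$ bundles. Assume that this happens.

Call a bundle \emph{small} if it ends with at most $2n/k$ items. At most $k/2$ bundles are not small, so every item is covered by at least $k/4$ small bundles. By averaging, for any set of items there is a small bundle that covers at least a quarter of it. Fix $S\subseteq[t]$ and repeatedly remove such a covered part. Since $n(3/4)^d<1$, this partitions $S$ into at most $d$ parts, each covered by a single small bundle. If the part $R$ is covered by the small bundle $T_i$, then the computation \eqref{eq-small} with $T=T_i\cap[t]$ gives $v(R)\leq p(R)+(2n/k)\cdot v_t$. Summing over the parts and using subadditivity,
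\[
v(S)\leq p(S)+\frac{2nd}{k}\cdot v_t\leq p(S)+k\cdot v_t. \qedhere
\]
\end{proof}

\end{document}
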